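# Language Equality of Pomsets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of deciding whether two finite pomsets have the same set of linearisations. Feigenbaum, Kahn and Lund showed in 1993 that this problem is at least as hard as graph isomorphism. We prove that it is $\Pi_2^p$-complete. Hardness holds over two letters, both for pomsets of height two and for trees. Equivalence of expressions built from letters by concatenation and shuffle alone is therefore $\Pi_2^p$-complete, too. The reduction for height two also applies when events have duration. We further show that equality is coNP-complete for every sufficiently large fixed width, and that equality and containment are decidable in polynomial time for interval orders.

## 1. Introduction

Partial order models describe a concurrent computation by its events, the actions they perform and the precedences between them. The resulting labelled posets are known as *pomsets* [11]. A sequential observer sees only one linearisation of a pomset at a time, and the words that can be observed form the *language* of the pomset. Here we ask how hard it is to decide whether two pomsets can be told apart in this way.

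If all labels are distinct, then the language determines the pomset. With repeated labels it does not. Writing serial composition as juxtaposition and parallel composition as $\parallel$, the pomsets
$$ab\parallel ab\qquad\text{and}\qquad a(a\parallel b)b$$
both have the language $\{aabb,abab\}$.

The complexity of pomset languages was studied by Feigenbaum, Kahn and Lund [5]. They proved that membership is NP-complete and that containment is $\Pi_2^p$-complete. For equality they obtained only hardness for graph isomorphism. To our knowledge, the gap between this bound and $\Pi_2^p$ has remained open since.

In formalisms with choice there is no such gap, because $K\subseteq L$ if and only if $K\cup L=L$. A pomset has no choice: every execution performs every event. A reduction to equality must therefore match all executions of both pomsets, including those that ignore the intended order of its gadgets.

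We show that language equality is nevertheless $\Pi_2^p$-complete. Our reductions use two letters, and over one letter the problem is trivial. The first reduction produces pomsets of height two. For these, it makes no difference whether events are instantaneous or extend in time. We thus obtain hardness for every equivalence between the interleaving and the interval semantics.

The second reduction produces trees, which are series-parallel. It rests on two constructions. *Splitting* gives each event a beginning and an end, and records numerically which events are running at each moment. *Absorption* replaces the missing union: it places two structures side by side so that one added precedence is invisible precisely when the second can imitate the first. The same constructions show that equality is coNP-complete for each fixed width of at least $22$.

Interval orders behave differently. The language of an interval pomset is determined by its labels and the subwords common to all its linearisations, and these subwords are recognised by a small deterministic automaton. This yields polynomial-time algorithms for containment and equality.

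## 2. Pomsets and Their Languages

All posets are finite and strictly ordered, and $[n]=\{1,\dots,n\}$. A *pomset* is a poset $P$ of *events* with a labelling $\lambda:P\to\Sigma$, taken up to isomorphism. As inputs, pomsets are given explicitly. Their *parallel composition* $P\parallel Q$ is the disjoint union. In the *serial composition* $PQ$, each event of $P$ also precedes each event of $Q$. Words are linearly ordered pomsets. For sets of events, $A<B$ means that $x<y$ for all $x\in A$ and $y\in B$.

The *height* and *width* of a poset are the largest sizes of a chain and an antichain. A poset of width $k$ can be partitioned into $k$ chains [3], and bipartite matching finds such a partition in polynomial time. A *forest* is a poset in which the predecessors of each element form a chain, and a *tree* is a forest with a least element. Labelled forests are built from letters by serial and parallel composition, that is, they are *series-parallel*.

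An *ideal* is a downward closed subset. For a listing $\sigma=e_1\dots e_n$ of the elements of a poset, we write $\sigma_t=\{e_1,\dots,e_t\}$. The listing is a *run* if every $\sigma_t$ is an ideal.

An *interval order* is a poset in which
$$x<y\ \text{ and }\ x'<y'\quad\text{imply}\quad x<y'\ \text{ or }\ x'<y.\tag{1}$$
By Fishburn's theorem [7], these are the posets whose elements can be assigned real intervals $[l(x),r(x)]$ so that $x<y$ if and only if $r(x)<l(y)$. For $n$ elements, the endpoints can be chosen as distinct numbers in $[2n]$ and computed in polynomial time.

We write $I\preceq P$ if there is a bijection $P\to I$ that preserves labels and order. Intuitively, $I$ arises from $P$ by adding precedences.

**Definition 1.** The *language* and the *interval language* of a pomset $P$ are
$$L(P)=\{\lambda(e_1)\dots\lambda(e_n)\mid e_1\dots e_n\text{ is a run of }P\},$$
$$\mathit{IL}(P)=\{I\preceq P\mid I\text{ is an interval pomset}\}.$$

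The interval language describes the executions of $P$ when events have duration [14]. Its linearly ordered members form $L(P)$. Hence $\mathit{IL}(P)\subseteq \mathit{IL}(Q)$ implies $L(P)\subseteq L(Q)$.

**Proposition 1.** *Equality of languages and equality of interval languages are in $\Pi_2^p$. For pomsets of fixed width, equality of languages is in* coNP.

*Proof.* The inclusion $L(P)\subseteq L(Q)$ says that for every run of $P$ there is a run of $Q$ with the same word. The inclusion $\mathit{IL}(P)\subseteq\mathit{IL}(Q)$ says that for every interval order $I$ extending the order of $P$ there is a bijection witnessing $I\preceq Q$. Both are $\Pi_2^p$ statements.

A pomset with $n$ events and width $k$ has at most $(n+1)^k$ ideals. They are the states of a nondeterministic automaton for its language. For fixed $k$, a word that separates two languages can thus be verified in polynomial time. ∎

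Our $\Pi_2^p$-hardness proofs start from sentences
$$\Phi=\forall(x_i)_{i\in U}\ \exists(x_i)_{i\in[n]\setminus U}\ \psi,\tag{2}$$
where $\psi$ is a conjunction of $m\ge1$ clauses, each with three literals on distinct variables. Deciding their truth is $\Pi_2^p$-complete [12, 16]. We write $\bar\ell$ for the negation of a literal $\ell$.

## 3. Scores

In this section we describe certain two-letter languages numerically. Events labelled $a$ carry the order structure, while events labelled $b$ merely display a number.

**Definition 2.** A *scored poset* $(E,f)$ is a poset $E$ with an integer-valued function $f$ on its ideals. Let $(F,g)$ be another one with $|F|=|E|$. A run $\tau$ of $F$ *dominates* a run $\sigma$ of $E$ if
$$f(\sigma_t)\le g(\tau_t)\qquad\text{for all }0\le t\le|E|.$$
We write $(E,f)\le(F,g)$ if every run of $E$ is dominated by a run of $F$, and $(E,f)\equiv(F,g)$ if this holds in both directions.

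Neither relation changes if the same function of $|S|$ is added to both scores.

**Definition 3.** A pomset over $\{a,b\}$ *realises* $(E,f)$ if its $a$-events form an ideal that equals $E$ as a poset and, for each ideal $S$ of $E$, exactly $f(S)$ of its $b$-events have all their $a$-labelled predecessors in $S$.

**Lemma 2.** *If $P$ realises $(E,f)$ and $Q$ realises $(F,g)$, then $L(P)=L(Q)$ if and only if $(E,f)\equiv(F,g)$.*

*Proof.* Let $n=|E|$, let $w=b^{k_0}ab^{k_1}\cdots ab^{k_n}$ and put $K_t=k_0+\dots+k_t$. We claim that $w\in L(P)$ if and only if $K_n=f(E)$ and some run $\sigma$ of $E$ satisfies $K_t\le f(\sigma_t)$ for all $t$.

For necessity, restrict a run of $P$ with word $w$ to $E$. For sufficiency, let $B_t$ be the set of $b$-events counted by $f(\sigma_t)$. Then $B_0\subseteq\dots\subseteq B_n$ are ideals in the poset of $b$-events. Choose a run of that poset in which each $B_t$ is a prefix, and merge it with $\sigma$ as prescribed by $w$. The result is a run of $P$.

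Suppose $L(P)=L(Q)$. For each run $\sigma$ of $E$, the word with $K_t=f(\sigma_t)$ is in $L(P)$, hence in $L(Q)$. By the claim for $Q$, some run of $F$ dominates $\sigma$. The other inequality is symmetric. Conversely, $(E,f)\equiv(F,g)$ implies $f(E)=g(F)$, and the claim gives both inclusions of languages. ∎

## 4. Pomsets of Height Two

We now settle the general problem. We define a score that cannot see the values of existential variables and compare it with a copy that is penalised for falsified clauses.

Let $\Phi$ be as in (2). By inserting unused existential variables, we may assume that $i\in U$ implies $i+1,i+2\in[n]\setminus U$. In particular, $|U|\le n/3$.

Let $E$ be the antichain of all $2n$ literals. For a literal $\ell$, let $\chi_\ell(S)$ be $1$ if $\ell\in S$ and $0$ otherwise. Put $p_i=\chi_{x_i}$, $q_i=\chi_{\bar x_i}$ and $s_i=p_i+q_i$, and define
$$G=\sum_{i\in[n]}(i\,s_i+n\,p_iq_i),\qquad H=\sum_{i\in U}p_i(1-2s_{i+1}+s_{i+2}),$$
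$$V=\sum_{C\text{ clause of }\psi}\ \prod_{\ell\in C}\chi_{\bar\ell}\,(1-\chi_\ell).$$
Then $|H|\le n$ and $V\ge0$. Our two scores are
$$f=H-(n+2)G\qquad\text{and}\qquad g=f-V.$$
Intuitively, $G$ makes a run choose one literal of each variable in turn, $H$ exposes the universal choices, and $V$ counts falsified clauses.

**Lemma 3.** *$(E,f)\equiv(E,g)$ if and only if $\Phi$ is true.*

*Proof.* We always have $(E,g)\le(E,f)$, because $V\ge0$.

Suppose $\Phi$ is true, and let $\sigma$ be any run of $E$. Let $\alpha$ be the assignment that makes a literal true if it occurs before its negation in $\sigma$. Choose an assignment $\beta$ that satisfies $\psi$ and agrees with $\alpha$ on $U$. Obtain $\tau$ from $\sigma$ by exchanging $x_i$ and $\bar x_i$ whenever $\alpha_i\ne\beta_i$. For $i\notin U$, the function $f$ is symmetric in $p_i$ and $q_i$, so $f(\tau_t)=f(\sigma_t)$ for all $t$. Each clause contains a literal that occurs before its negation in $\tau$, so $V(\tau_t)=0$ for all $t$. Hence $g(\tau_t)=f(\sigma_t)$, and $(E,f)\le(E,g)$.

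For the converse, write $S(\alpha,t)$ for the set of literals of $x_1,\dots,x_t$ that are true under $\alpha\in\{0,1\}^n$, where $t\le n$. We need two observations.

(A) For a set $S$ of size $t\le n$, we have $G(S)\ge t(t+1)/2$, with equality precisely for the sets $S(\alpha,t)$. Indeed, $G(S)$ is a sum of $t$ distinct positive integers: the numbers $i$ with $s_i(S)\ge1$ and the numbers $n+i$ with $s_i(S)=2$.

(B) $H(S(\alpha,t))$ equals $\alpha_i$ if $t=i\in U$, equals $-\alpha_i$ if $t-1=i\in U$, and is $0$ otherwise. In particular, it is $0$ for $t=n$.

Now suppose $(E,f)\le(E,g)$. Given $\alpha$, choose a run $\sigma$ with $\sigma_t=S(\alpha,t)$ for all $t\le n$, and let $\tau$ dominate it. Fix $t\le n$ and put $T=t(t+1)/2$. Then $f(\sigma_t)\ge-1-(n+2)T$. If $G(\tau_t)>T$, then
$$g(\tau_t)\le n-(n+2)(T+1)=-2-(n+2)T,$$
which is impossible. By (A), there is thus an assignment $\beta$ with $\tau_t=S(\beta,t)$ for all $t\le n$. Domination now reads
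$$H(S(\alpha,t))\le H(S(\beta,t))-V(S(\beta,t)).$$
For $i\in U$, the cases $t=i$ and $t=i+1$ give $\alpha_i=\beta_i$ by (B). The case $t=n$ gives $V(S(\beta,n))=0$, so $\beta$ satisfies $\psi$. Hence $\Phi$ is true. ∎

Call a pomset over $\{a,b\}$ *bipartite* if it has no isolated events and $x<y$ implies $\lambda(x)=a$ and $\lambda(y)=b$. The next lemma shows that duration reveals nothing new about such pomsets.

**Lemma 4.** *For bipartite pomsets $P$ and $Q$, the following are equivalent:*

1. *$L(P)=L(Q)$;*
2. *$\mathit{IL}(P)=\mathit{IL}(Q)$;*
3. *the unlabelled posets $P$ and $Q$ have the same extensions to interval orders, up to isomorphism.*

*Proof.* Assume 1. Let $I$ be an interval pomset over $\{a,b\}$, represented with distinct endpoints. Place each $a$-event at its right endpoint and each $b$-event at its left endpoint. This orders the events into a word $w$. An $a$-event precedes a $b$-event in $w$ if and only if it does so in $I$. For every bipartite $R$, therefore, $I\preceq R$ if and only if $w\in L(R)$. This proves 2.

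Statement 3 follows from 2 by forgetting labels.

Assume 3, and take a run of $P$ with word $w$. Define $I$ on the events of $P$ by letting $x<_Iy$ if $\lambda(x)=a$, $\lambda(y)=b$ and $x$ occurs before $y$ in the run. This is an interval order with $w\preceq I\preceq P$. By 3, there is an order-preserving bijection $h:Q\to I$. Each $a$-event of $Q$ has a successor, so its image has one and is labelled $a$. Dually, $h$ maps $b$-events to $b$-events. Hence $I\preceq Q$ and $w\in L(Q)$. The other inclusion is symmetric. ∎

**Theorem 5.** *Language equality is $\Pi_2^p$-complete, even for bipartite pomsets. Moreover, every equivalence on pomsets that is implied by equality of interval languages and implies equality of languages is $\Pi_2^p$-hard.*

*Proof.* The scores $f$ and $g$ are multilinear polynomials in the $\chi_\ell$, of degree at most six and without constant term. Their coefficients have absolute value less than some $M$ that is polynomial in $n+m$. Add to both scores $M$ times the sum of all multilinear monomials of degrees one to six. This sum depends only on $|S|$, so Lemma 3 remains valid. All coefficients of these monomials are now positive.

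To realise such a polynomial, label the elements of $E$ with $a$. For each monomial $\prod_{\ell\in J}\chi_\ell$ with coefficient $k$, add $k$ events labelled $b$ whose predecessors are the elements of $J$. This yields, in polynomial time, bipartite pomsets $P$ and $Q$ that realise the two scores.

By Lemmas 2, 3 and 4, $\mathit{IL}(P)=\mathit{IL}(Q)$ if $\Phi$ is true, and $L(P)\ne L(Q)$ if $\Phi$ is false. The upper bound is Proposition 1. ∎

The same reduction and Lemma 4 give a statement without labels.

**Corollary 6.** *Deciding whether two posets of height two have the same extensions to interval orders, up to isomorphism, is $\Pi_2^p$-complete.* ∎

## 5. Splitting and Absorption

The pomsets just constructed have large width and are not series-parallel. This section supplies the tools for both restrictions.

A *weighted poset* is a poset with an integer weight $\omega(e)$ on each element, scored by $\omega(S)=\sum_{e\in S}\omega(e)$. First we turn labels into weights.

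**Definition 4.** Let $X$ be a pomset whose labels are positive integers. Its *splitting* $X^\pm$ is the weighted poset with elements $e^-$ of weight $-\lambda(e)$ and $e^+$ of weight $\lambda(e)$, for each $e\in X$. Its order is generated by $e^-<e^+$ and by $d^+<e^-$ for $d<e$.

Splitting events is a standard device in ST-semantics [8, 14]. An ideal $S$ of $X^\pm$ cuts through those events $e$ for which $e^-\in S$ and $e^+\notin S$. Following Fahrenberg, Johansen, Struth and Ziemiański [4], we call them the *interface* of the cut. The weight of $S$ is minus the sum of the labels in its interface.

**Lemma 7.** *If $X$ and $Y$ have the same multiset of labels, then*
$$\mathit{IL}(X)\subseteq\mathit{IL}(Y)\ \Longrightarrow\ X^\pm\le Y^\pm\ \Longrightarrow\ L(X)\subseteq L(Y).$$

*Proof.* A run $\sigma$ of $X^\pm$ assigns to each event $e$ the interval between the positions of $e^-$ and $e^+$. These intervals define a pomset $I\in\mathit{IL}(X)$. Suppose $h:Y\to I$ witnesses $I\preceq Y$. Replacing each $h(y)^-$ and $h(y)^+$ in $\sigma$ by $y^-$ and $y^+$ gives a run of $Y^\pm$ with the same sequence of weights. This proves the first implication.

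For the second, let $e_1\dots e_n$ be a run of $X$, and let $\tau$ dominate $e_1^-e_1^+\dots e_n^-e_n^+$. Each $\tau_{2t}$ has nonnegative weight and hence an empty interface. Thus $\tau=d_1^-d_1^+\dots d_n^-d_n^+$ for a run $d_1\dots d_n$ of $Y$. Domination at odd positions gives $\lambda(d_t)\le\lambda(e_t)$ for all $t$. The two sides have the same sum over $t$, so they are equal for all $t$. ∎

Next we turn an inequality between weighted posets into an equivalence.

**Definition 5.** Let $X$ and $Y$ be weighted posets with $n\ge1$ elements each and weights in $[0,W]$. Let $\mathcal C$ be a partition of $Y$ into chains, and put $K=2nW+1$. The weighted poset $A$ consists of disjoint copies of $X$ and $Y$ together with

- two *gates* $x_0$ and $y_0$ of weight $-K$;
- for each $y\in Y$, a *gate* $z_y$ of weight $nW-K$;
- for each $y\in Y$, a chain $R_y$ of $n$ *spares*, each of weight $W$.

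Its order is generated by those of $X$, $Y$ and the $R_y$, by
$$x_0<X,\qquad y_0<Y,\qquad y<z_y<R_y,$$
and by $z_y<z_{y'}$ and $R_y<R_{y'}$ whenever $y<y'$ lie in the same chain of $\mathcal C$. The weighted poset $A'$ has the additional generating relation $y_0<x_0$.

A run of $A$ may begin with $X$, whereas a run of $A'$ must answer with $Y$. If the first run later enters $Y$ as well, the second is already further along and can pass an extra gate $z_y$. This keeps it ahead until the difference between $X$ and $Y$ no longer matters.

**Lemma 8 (Absorption).** *$A\equiv A'$ if and only if $X\le Y$.*

*Proof.* Every run of $A'$ is a run of $A$, so $A'\le A$.

Suppose $A\le A'$. Let $\pi$ be a run of $X$, extend $x_0\pi$ to a run $\sigma$ of $A$, and let $\tau$ be a dominating run of $A'$. Then $\tau$ begins with $y_0$, and $\omega(\tau_t)\ge\omega(\sigma_t)\ge-K$ for $t\le n+1$. If the second gate of $\tau$ had a position $t\le n+1$, then
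$$\omega(\tau_t)\le-K+nW+(nW-K)<-K.$$
So positions $2,\dots,n+1$ contain no gate. They therefore form a run of $Y$, and this run dominates $\pi$.

Conversely, suppose $X\le Y$, and let $\sigma$ be a run of $A$. If it begins with $y_0$, it is a run of $A'$. Otherwise let $x_1\dots x_n$ be its restriction to $X$. Then $\sigma$ begins with $x_0x_1\dots x_iy_0$ for some $i\ge0$. If $i=0$, we exchange the first two elements, which have equal weight. So assume $i\ge1$.

Choose a run $y_1\dots y_n$ of $Y$ that dominates $x_1\dots x_n$, and write $z_j$ and $R_j$ for $z_{y_j}$ and $R_{y_j}$. Define a listing $\tau$ by filling the positions at which $\sigma$ has a gate with
$$y_0,\ z_1,\ \dots,\ z_n,\ x_0,$$
and the remaining positions with
$$y_1,\ \dots,\ y_n,\ R_1,\ \dots,\ R_n,\ x_1,\ \dots,\ x_n,$$
in these orders. We show that each $\tau_t$ is an ideal of $A'$ with $\omega(\tau_t)\ge\omega(\sigma_t)$.

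For $t\le i+1$ this holds by the choice of $y_1\dots y_n$. Let $t\ge i+2$. Then $\sigma_t$ consists of $x_0$, $y_0$, some number $k$ of gates $z_y$, and some number $N$ of non-gates. It contains at least $i$ elements of $X$, at least $k$ elements of $Y$ and at most $kn$ spares. Hence
$$k+1\le N\le n+(k+1)n.\tag{3}$$

Suppose $k<n$. The gates in $\tau_t$ are $y_0,z_1,\dots,z_{k+1}$. By (3), its other elements form a prefix of $y_1\dots y_nR_1\dots R_{k+1}$ that includes $y_1,\dots,y_{k+1}$. So $\tau_t$ is an ideal. Its gates weigh $nW$ more than those of $\sigma_t$. Its non-gates weigh at least $(N-n)W$, because all but at most $n$ of them are spares. The non-gates of $\sigma_t$ weigh at most $NW$. Thus $\omega(\tau_t)\ge\omega(\sigma_t)$.

Suppose $k=n$. Then $\sigma_t$ consists of all gates, all of $Y$, a prefix $x_1,\dots,x_p$ and $r\le n^2$ spares. The set $\tau_t$ consists of all gates, all of $Y$, the first $r'=\min(n^2,p+r)$ spares, and $x_1,\dots,x_{p'}$ with $p'=p+r-r'\le p$. This is an ideal. Compared with $\sigma_t$, it has $p-p'$ more spares in place of $x_{p'+1},\dots,x_p$, so its weight is no smaller. ∎

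The two constructions combine as follows.

**Proposition 9.** *From nonempty pomsets $X$ and $Y$ with the same multiset of labels one can compute, in polynomial time, pomsets $P$ and $Q$ over $\{a,b\}$ such that*
$$\mathit{IL}(X)\subseteq\mathit{IL}(Y)\ \Longrightarrow\ L(P)=L(Q)\ \Longrightarrow\ L(X)\subseteq L(Y).$$
*Either of the following can be ensured in addition:*

1. *if $X$ and $Y$ are forests, then $P$ and $Q$ are trees;*
2. *if $X$ and $Y$ have widths $j$ and $k$, then $P$ and $Q$ have width at most $2j+6k$.*

*Proof.* Number the labels that occur by $1,\dots,d$. Form $X^\pm$ and $Y^\pm$ and add $d$ to all weights. Apply Definition 5 with $W=2d$, and add $K$ to all weights of $A$ and $A'$. The shifts do not affect $\le$, and all weights are now nonnegative and polynomially bounded.

Label all elements with $a$, and attach $\omega(e)$ new $b$-events directly above each element $e$. The resulting pomsets realise $A$ and $A'$. The implications follow from Lemmas 2, 7 and 8.

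For 1, note that splitting preserves forests. Take for $\mathcal C$ the partition into singletons. Then $A$, $A'$ and their realisations are forests. Prefixing both realisations with one more $a$ makes them trees and does not affect equality of their languages.

For 2, partition $X^\pm$ and $Y^\pm$ into $j$ and $k$ chains, and take the latter partition for $\mathcal C$. Then $A$ and $A'$ are partitioned into $j+3k$ chains: $j$ for $X^\pm\cup\{x_0\}$, and $k$ each for $Y^\pm\cup\{y_0\}$, for the gates $z_y$ and for the spares. For each of these chains, order the $b$-events attached to it linearly, following the order of the chain. This gives no $b$-event a new $a$-labelled predecessor. The pomsets thus still realise $A$ and $A'$, and they are covered by $2(j+3k)$ chains. ∎

## 6. Series-Parallel Pomsets

To apply Proposition 9 we need forests whose interval languages are nested if $\Phi$ is true, and whose languages are not nested if it is false. The universal choices come from the two alternatives in (1).

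Let $\Phi$ be as in (2). We use the letters $s$, $g_i$ for $i\in[n]$, $u_i$ and $v_i$ for $i\in U$, and $c_j$ for $j\in[m]$. Put $\Gamma=g_1\dots g_n$ and $C=c_1\dots c_m$, and let $Z$ be the concatenation of the words $u_iv_i$ for $i\in U$. Define
$$X=\Gamma\,\Big(sC\,\Gamma ZCC\ \parallel\ \big\Vert_{i\in U}\,u_iv_i\Big).$$
We call the events of the initial $\Gamma$ and of the first $C$ *early*, those of the final factor $\Gamma ZCC$ *late*, and those of the parallel chains $u_iv_i$ *side* events.

For a literal $\ell$, let $T(\ell)$ be the antichain with one event $c_j$ for each clause $j$ that contains $\ell$. Define
$$Y=s\Big(\big\Vert_{i\in U}\,v_i\Big)\parallel Y_1\parallel\dots\parallel Y_n,$$
where
$$Y_i=\begin{cases}g_iT(x_i)\parallel g_iT(\bar x_i)&\text{for }i\notin U,\\ u_iT(x_i)\parallel g_iT(\bar x_i)\parallel g_iv_i\parallel u_i&\text{for }i\in U.\end{cases}$$
The event written in front of $T(\ell)$ is the *root* of $\ell$. Both $X$ and $Y$ are forests. In both, $s$ occurs once, each $c_j$ three times, and every other letter twice.

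**Lemma 10.** *If $\Phi$ is true, then $\mathit{IL}(X)\subseteq\mathit{IL}(Y)$. If $L(X)\subseteq L(Y)$, then $\Phi$ is true.*

*Proof.* Suppose $\Phi$ is true, and let $I$ be an interval order extending the order of $X$. Let $c$ be the early event labelled $c_1$. For $i\in U$, put $\alpha_i=1$ if the side event $u_i$ precedes $c$ in $I$, and $\alpha_i=0$ otherwise. In the second case, (1) applied to $u_i<v_i$ and $s<c$ shows that $s$ precedes the side event $v_i$ in $I$.

Extend $\alpha$ to an assignment satisfying $\psi$. We define a label-preserving bijection $Y\to I$, which sends $s$ to $s$, and check that it preserves the order.

Send the root of each false literal to the late event with its label. Send the root of each true literal to the non-late event with its label. The latter is an early $g_i$, or a side event $u_i$ with $\alpha_i=1$, and so precedes $c$.

For each clause $j$, choose a true literal $\ell$ in it. Send the event $c_j$ of $T(\ell)$ to the early $c_j$, and the other two events $c_j$ to the late ones. The late $c_j$ follow the images of all roots. Hence all precedences between roots and clause events are preserved.

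For $i\in U$, send the isolated $u_i$ and the first event of the chain $g_iv_i$ to the events with these labels that are still unused. It remains to place the two events $v_i$.

- If $\alpha_i=1$, then the chain $g_iv_i$ starts at the early $g_i$. Send its $v_i$ to the side event $v_i$, and the $v_i$ above $s$ to the late one.
- If $\alpha_i=0$, then the chain starts at the late $g_i$. Send its $v_i$ to the late $v_i$, and the $v_i$ above $s$ to the side event, which follows $s$ as shown above.

In both cases the order is preserved. Hence $I\preceq Y$.

Now suppose $L(X)\subseteq L(Y)$, and let $\alpha\in\{0,1\}^U$. Let $Z_\alpha$ be the concatenation of the words $u_iv_i$ with $\alpha_i=1$. Some word of $L(X)$, and hence of $L(Y)$, begins with $\Gamma Z_\alpha sC$. Let $S$ be the ideal that a corresponding run of $Y$ reaches after this prefix. Call a literal *open* if its root is in $S$.

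For each $i$, the set $S$ contains exactly one event labelled $g_i$. For $i\notin U$, at most one of $x_i$ and $\bar x_i$ is thus open. If $\alpha_i=0$, then $S$ contains no $u_i$, so $x_i$ is not open. If $\alpha_i=1$, then an event $v_i$ occurs before $s$. It must belong to the chain $g_iv_i$, which uses up the only $g_i$ in $S$, so $\bar x_i$ is not open.

Some extension of $\alpha$ therefore makes all open literals true. As $S$ contains an event $c_j$ for every $j$, every clause contains an open literal. Hence $\Phi$ is true. ∎

**Theorem 11.** *Language equality is $\Pi_2^p$-complete for trees over two letters.*

*Proof.* Combine Lemma 10 with Propositions 9(1) and 1. ∎

Serial and parallel composition of pomsets correspond to concatenation and shuffle of their languages, and a tree can be written as an expression of linear size. This gives the following consequence.

**Corollary 12.** *Deciding whether two expressions built from the letters $a$ and $b$ by concatenation and shuffle denote the same language is $\Pi_2^p$-complete.* ∎

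## 7. Pomsets of Bounded Width

Next we show that the second bound of Proposition 1 is attained as well.

**Theorem 13.** *For each fixed $k\ge22$, language equality is* coNP*-complete for pomsets of width at most $k$ over two letters.*

*Proof.* We reduce from validity of formulas in disjunctive normal form. Let the formula have $m\ge1$ terms and $n\ge1$ variables, with no term containing both a literal and its negation.

We use letters $u,v,s,c$ and two brackets $\langle$ and $\rangle$. Let $B=uv\parallel sc$. Obtain $B_1$ from $B$ by adding $u<c$, and $B_0$ by adding $s<v$. Then
$$usvc\in L(B_0)\cap L(B_1),\qquad uvsc\notin L(B_0),\qquad scuv\notin L(B_1).$$
For $j\in[m]$, let $D_j=\langle D_{j1}\dots D_{jn}\rangle$, where $D_{ji}$ is $B_1$ if term $j$ contains $x_i$, is $B_0$ if it contains $\bar x_i$, and is $B$ otherwise. Put $N=\langle(usvc)^n\rangle$, so that $N\preceq D_j$ for all $j$. With powers denoting serial composition, define
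$$X=N^{m-1}\,\langle B^n\rangle\,N^{m-1},\qquad Y=D_1\dots D_m\parallel N^{m-1}.$$
Both consist of $2m-1$ bracketed *segments* and have the same multiset of labels. Their widths are at most $2$ and $3$.

Suppose the formula is valid, and let $I$ be an interval order extending the order of $X$. Put $\alpha_i=1$ if $u<_Ic$ in the $i$th copy of $B$. Otherwise put $\alpha_i=0$; then $s<_Iv$ in that copy by (1). Some term $j$ is true under $\alpha$, so $D_j$ maps onto the middle segment of $I$, preserving labels and order. Map $D_1,\dots,D_{j-1}$ onto the $j-1$ segments directly before it and $D_{j+1},\dots,D_m$ onto the $m-j$ segments directly after it. Map the copies of $N$, in order, onto the remaining segments. This shows $I\preceq Y$, and hence $\mathit{IL}(X)\subseteq\mathit{IL}(Y)$.

Suppose $L(X)\subseteq L(Y)$, and let $\alpha$ be an assignment. Take the word of $X$ in which the $i$th copy of $B$ reads $uvsc$ if $\alpha_i=1$ and $scuv$ otherwise. Opening and closing brackets alternate in it. A run of $Y$ with this word thus has at most one segment in progress at any time, and the middle segment of the word is produced by a single segment of $Y$. That segment cannot be $N$, so it is some $D_j$. Then term $j$ is true under $\alpha$. Hence the formula is valid.

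Proposition 9(2) now gives pomsets of width at most $2\cdot2+6\cdot3=22$ whose languages are equal if and only if the formula is valid. The upper bound is Proposition 1. ∎

## 8. Interval Pomsets

In this section we give a polynomial-time algorithm for interval pomsets over arbitrary alphabets. By a *subword* we mean a subsequence that need not be contiguous.

**Definition 6.** $\mathit{Sub}(P)$ is the set of words that are subwords of every word in $L(P)$.

A *ladder* in $P$ is a sequence $A_1<\dots<A_k$ of nonempty sets of events such that all events of $A_i$ have the same label $c_i$. Its *word* $c_1^{|A_1|}\dots c_k^{|A_k|}$ is clearly in $\mathit{Sub}(P)$.

Let $P$ be an interval pomset with $n$ events, represented by intervals $[l(x),r(x)]$ with endpoints in $[2n]$.

**Lemma 14.** *$\mathit{Sub}(P)$ is accepted by a deterministic automaton with $O(n^2)$ states, which can be computed in polynomial time.*

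*Proof.* For $k\ge1$, let $\nu(t,c,k)$ be the least $t'$ such that at least $k$ events labelled $c$ have their intervals inside $(t,t']$, or $\infty$ if there is none. Write a word as $u=c_1^{n_1}\dots c_k^{n_k}$ with $n_i\ge1$ and $c_i\ne c_{i+1}$. Put $t_0=0$ and $t_i=\nu(t_{i-1},c_i,n_i)$. We claim that $u\in\mathit{Sub}(P)$ if and only if all $t_i$ are finite.

If they are, then $u$ is the word of a ladder. Otherwise we may pass to a prefix of $u$ and assume that only $t_k$ is infinite. For each event $x$, let $\theta(x)$ be one of $t_1,\dots,t_{k-1}$ that lies in its interval if there is one, and $l(x)$ otherwise. List the events by increasing $\theta$. Among those with $\theta(x)=t_i$, list the ones labelled $c_{i+1}$ first. This is a run, because $x<y$ implies $\theta(x)<\theta(y)$.

Factor its word as $w_1\dots w_k$, where $w_1\dots w_i$ covers the events with $\theta(x)<t_i$ and the $c_{i+1}$-events with $\theta(x)=t_i$, for each $i<k$. An event labelled $c_i$ in $w_i$ then satisfies $t_{i-1}<\theta(x)<t_i$. By the choice of $\theta$, its whole interval lies strictly between $t_{i-1}$ and $t_i$. By the definition of $t_i$, there are fewer than $n_i$ such events. Induction on $i$ shows that $c_1^{n_1}\dots c_i^{n_i}$ is not a subword of $w_1\dots w_i$. Hence $u\notin\mathit{Sub}(P)$.

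The automaton has an initial state, a sink, and a state $(t,c,k)$ whenever $0\le t\le2n$ and $\nu(t,c,k)<\infty$. At most $n$ pairs $(c,k)$ occur. The letter $c$ leads from the initial state to $(0,c,1)$, and from $(t,c,k)$ to $(t,c,k+1)$. A letter $d\ne c$ leads from $(t,c,k)$ to $(\nu(t,c,k),d,1)$. A transition whose target is not a state goes to the sink. All states but the sink accept. ∎

**Lemma 15.** *A word $w$ with the same multiset of letters as $P$ is in $L(P)$ if and only if every word in $\mathit{Sub}(P)$ is a subword of $w$.*

*Proof.* Necessity holds by definition. For sufficiency, let $w$ have letters $a_1,\dots,a_n$, and try to build a run by the earliest-deadline rule. Before step $p$, let $d_p$ be the least right endpoint of an event not yet chosen. An unchosen event $x$ is minimal among the unchosen ones precisely when $l(x)\le d_p$. In step $p$, choose among these minimal events one with label $a_p$ and least right endpoint. If all steps succeed, then $w\in L(P)$.

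Suppose step $p^*$ fails. We show by induction on $p\le p^*$ that there is a ladder with all right endpoints at most $d_p$ whose word $u_p$ is not a subword of $a_1\dots a_{p-1}$.

Let $x$ be unchosen before step $p$ with $r(x)=d_p$, and let $c=\lambda(x)$. Let $q<p$ be the last step that chose a $c$-event with right endpoint greater than $d_p$, or $q=0$ if there is none. Let $A$ consist of $x$ and the $c$-events chosen in steps $q+1,\dots,p-1$. All their right endpoints are at most $d_p$, and $a_{q+1}\dots a_{p-1}$ contains only $|A|-1$ letters $c$.

If $q=0$, the ladder consisting of $A$ suffices. Otherwise the events of $A$ were passed over in step $q$ although they end earlier than the chosen one. So they were not minimal then, and their left endpoints exceed $d_q$. We may thus append $A$ to the ladder for $q$, whose right endpoints are at most $d_q\le d_p$. Any occurrence of $u_q$ in $w$ ends at position $q$ or later. Hence $u_p=u_qc^{|A|}$ is not a subword of $a_1\dots a_{p-1}$.

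Finally, let $c=a_{p^*}$, and let $A$ be the set of all $c$-events unchosen before step $p^*$. As $w$ and $P$ have the same multiset of letters, $A$ is nonempty and $w$ has $|A|-1$ letters $c$ after position $p^*$. As the step fails, all left endpoints in $A$ exceed $d_{p^*}$. Thus $u_{p^*}c^{|A|}$ is the word of a ladder but not a subword of $w$. ∎

**Theorem 16.** *Language containment and language equality of interval pomsets are decidable in polynomial time.*

*Proof.* We claim that $L(P)\subseteq L(Q)$ if and only if $P$ and $Q$ have the same multiset of labels and $\mathit{Sub}(Q)\subseteq\mathit{Sub}(P)$. The forward implication is immediate from Definition 6, and the converse is Lemma 15 applied to $Q$. By Lemma 14, the last inclusion can be tested on the product of two deterministic automata of polynomial size. ∎

Interval orders are the posets without an induced copy of $\mathsf{2{+}2}$, the disjoint union of two chains of size two. Our results show that only finitely many forbidden subposets can make language equality tractable, unless $\mathrm P=\mathrm{NP}$.

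**Corollary 17.** *Let $F$ be a fixed poset. For pomsets without an induced copy of $F$, language equality is*

1. *in* P *if $F$ is an induced subposet of $\mathsf{2{+}2}$;*
2. *$\Pi_2^p$-complete if $F$ is not a disjoint union of chains of size at most two;*
3. coNP*-hard if $F$ has width greater than $22$.*

*Proof.* Claims 1 and 3 follow from Theorems 16 and 13. In claim 2, $F$ has a chain of size three, an element with two incomparable predecessors, or an element with two incomparable successors. It is then absent from all bipartite pomsets, from all trees, or from all reversed trees, respectively. Reversing a pomset reverses the words in its language, so Theorems 5 and 11 apply. ∎

## 9. Conclusion

We have shown that language equality of pomsets is $\Pi_2^p$-complete, which closes the gap left by Feigenbaum, Kahn and Lund [5]. Two letters suffice, together with either height two or a tree order. Bounding the width lowers the complexity to coNP, and for interval orders the problem is in P.

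The closest earlier hardness results for equality rely on choice. Mayer and Stockmeyer [9] proved that inequivalence of expressions with union, concatenation and shuffle is $\Sigma_2^p$-complete, and Corollary 12 removes union from their theorem. Fellner, Tarrach and Weissenbacher [6] proved $\Pi_2^p$-completeness of language inclusion for finite prime event structures, where conflict provides choice.

Two related equality problems amount to isomorphism. Berstel and Boasson [1] showed that a shuffle of words determines its factors, apart from the way in which powers of single letters are grouped. Tschantz [13] and Bloom and Ésik [2] showed that series-parallel pomsets are isomorphic if they agree under all substitutions of languages for letters. By Theorem 11, this simplicity is lost when chains become trees and letters are kept fixed.

The counting argument in the second half of Lemma 7 is in the spirit of the balanced blocks used by Warmuth and Haussler [15] for membership in shuffles. The earliest-deadline rule in Lemma 15 is classical; see Papadimitriou and Yannakakis [10] for greedy scheduling of interval orders.

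We have not optimised the constant $22$. The least width at which equality becomes coNP-hard remains open, and we do not know the complexity for width two. Likewise, Corollary 17 leaves tractability undecided for finitely many forbidden subposets, the smallest being the antichain of size three.
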